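\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition of the rerandomization design}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mse}{\operatorname{MSE}}
\newcommand{\MI}{\operatorname{MI}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{The critical acceptance probability of rerandomization with many covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rerandomization balances covariates by keeping only a fraction of the possible treatment assignments. How small this fraction can safely be is a long-standing question. In this paper, we find the exact answer on the exponential scale when the covariates are normal and their number is proportional to the sample size. First, we show that above an explicit critical value, the mean squared error of the difference-in-means estimator follows one simple formula for all potential outcomes simultaneously. Second, we show that at every rate below this value, the assignment correlation is of order one and the estimator is inconsistent for some bounded outcomes. This happens without outliers, and it begins while exponentially many assignments remain. Finally, we prove that tightening the design until the assignment correlation rises locates the critical value. The results justify the assignment correlation as a stopping criterion, including against outcomes that depend arbitrarily on the covariates.
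\end{abstract}

\section{Introduction}
Randomization protects an experiment against everything the experimenter has failed to measure, but it leaves chance imbalances in what has been measured. \citet{MR} proposed to remove these by rerandomization, in which the assignment is drawn from the fraction $p_A$ of assignments with the smallest Mahalanobis distance between the groups. A smaller $p_A$ gives better balance. Taken to the extreme, it gives the nearly deterministic optimal designs discussed by \citet{Kallus}, and the protection is lost. \citet{LDR} list the choice of $p_A$ as an open problem.

Existing theory covers a small part of the range between these extremes. With $N$ units, $p_A$ can be as small as roughly $2^{-N}$. \citet{LDR} keep $p_A$ fixed. \citet{WL} let it tend to zero and obtain the precision of perfect balance when the number of covariates is, in general, $o(\log N)$. \citet{HSSZ} prove strong guarantees with many covariates, but for a different design. These results give sufficient conditions for safety. They do not say where rerandomization breaks down.

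\citet{NS} approach the question through a diagnostic, the \emph{assignment correlation}, which measures how similar the assignments in a design are. Behind a ``veil of ignorance'', where covariates say nothing about outcomes, it determines the variance of the mean squared error (MSE). They suggest lowering $p_A$ until the diagnostic rises. In their simulations, large values arise only when the covariates contain outliers, and they ask whether this would change with more exhaustive searches. This leaves three questions. Does strict balance on well-behaved covariates force the assignments to be similar? If so, at what $p_A$? And is the design safe until then, also without the veil of ignorance?

We answer these questions for $K$ normal covariates with $K/N\to\alpha\in(0,1)$. There is an explicit number $h_c(\alpha)\in(0,\log 2)$ that separates two regimes. A design that keeps the best $e^{hN}$ assignments with $h>h_c$ has assignment correlation of order $1/N$, and for no outcome is its MSE more than $(1+o(1))/(1-\alpha)$ times that of complete randomization. If $h<h_c$, the assignment correlation is of order one, and the worst MSE exceeds that of complete randomization by a factor of order $N$. The rule of \citet{NS} stops at the boundary.

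The closest mathematical work concerns spin glasses. Up to centering, the Mahalanobis distance is the energy of the random orthogonal model, for which \citet{MPR} predicted a glass transition. The free energy of that model was obtained at high temperature by \citet{BS} (see also \citealt{FMWW}), and a recent preprint gives a variational formula at all temperatures \citep{OAI}. Free energies count assignments up to factors $e^{o(N)}$. This precision is not enough for the MSE, which can be inflated without bound by a vanishing fraction of the assignments. Our contribution is to determine the second moments of the design in operator norm all the way down to the transition, and to prove the breakdown at every design size beyond it. For the Sherrington--Kirkpatrick model at high temperature, operator norm results are due to \citet{EG} and \citet{BSXY}.

We borrow several ideas. Conditioning on one assignment being balanced is the planting method of \citet{AC}. Locating a transition through the mutual information of the planted model follows \citet{CKPZ}, and we deduce the required mutual information from a theorem of \citet{BKMMZ}. The link between planted subspaces and negatively spiked covariance matrices was used by \citet{BKW}. Exponential bounds on correlated pairs in planted models appear in \citet{EKJ} and \citet{BHLLR}, and \citet{BC} perturb the disorder to prove localization in Gaussian systems.

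Section \ref{sec:theory} defines the critical value and describes the two regimes. Section \ref{sec:impl} draws the consequences for the MSE and for the choice of $p_A$. Section \ref{sec:disc} discusses the scope of the results.

\section{Theory of strict rerandomization designs}\label{sec:theory}
There are $N$ units, half of which are treated. We write $n=N-1$ and code an assignment as $z\in\{-1,1\}^N$. The set of assignments is $\W$, it has $N_A=\binom{N}{N/2}$ elements, and it lies in the $n$-dimensional space $V$ of vectors summing to zero. With $y=(Y(1)+Y(0))/2$, the difference-in-means estimator of the sample average treatment effect satisfies $\hat\tau-\tau=2z^Ty/N$.

Let $P$ be the orthogonal projection onto the span of the centered covariates, and let $P^\perp$ be the projection onto its complement in $V$. The Mahalanobis distance of $z$ equals $n\,s(z)$, where
\[
s(z)=z^TPz/N\in[0,1].
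\]

\begin{condition}\label{cond}
The covariate vectors are independent draws from a nonsingular $K$-dimensional normal distribution, and $K/N\to\alpha\in(0,1)$.
\end{condition}

We assume this condition throughout, and probabilities refer to the draw of the covariates. A typical assignment has $s(z)\approx\alpha$. Almost surely, the only ties are between an assignment and its mirror $-z$.

\begin{definition}
For even $H\geq4$, the design $\W_H$ consists of the $H$ assignments with the smallest $s(z)$, each chosen with equal probability. Its acceptance probability is $p_A=H/N_A$.
\end{definition}

The MSE of the design is determined by its covariance matrix:
\begin{equation}\label{eq:mse}
\mse(\hat\tau)=\frac4{N^2}\,y^T\Sigma_Hy,\qquad \Sigma_H=\frac1H\sum_{z\in\W_H}zz^T .
\end{equation}
Let $\rho(z,z')=z^Tz'/N$. The assignment correlation $\varphi_H$ of \citet{NS} is the average of $\rho^2$ over pairs in $\W_H$ with $z'\neq\pm z$. If $R(\mathcal A)$ denotes the average of $\rho^2$ over all ordered pairs from a set $\mathcal A$, then
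\begin{equation}\label{eq:phi}
R(\W_H)=\frac{\|\Sigma_H\|_F^2}{N^2}=\frac2H+\Big(1-\frac2H\Big)\varphi_H .
\end{equation}
Here $\|\cdot\|_F$ is the Frobenius norm. We write $\|\cdot\|$ for the operator norm.

\subsection{The critical value}
For $t\leq\alpha$, a fixed assignment satisfies $s(z)\leq t$ with probability $e^{-NI(t)+o(N)}$, where
\[
I(t)=\frac\alpha2\log\frac\alpha t+\frac{1-\alpha}2\log\frac{1-\alpha}{1-t}.
\]
Let $G$ be standard normal and let $B(r)=r-\E\log\cosh(r+\sqrt r\,G)$. This is the mutual information between a fair sign $\epsilon$ and $\sqrt r\,\epsilon+G$, so $B(r)<\log 2$. For $0<t\leq\alpha$, define
\begin{equation}\label{eq:D}
D(t)=\sup_{b\geq0}\left\{\frac\alpha2\log(1+b)-\frac12\log(1+bt)-B\Big(\frac{(\alpha-t)b}{1+bt}\Big)\right\},
\end{equation}
and put
\[
t_c=\min\{t:D(t)=0\},\qquad h_c=\log2-I(t_c).
\]
Lemma \ref{lem:D} in the supplementary material shows that $0<t_c<\alpha$ and $0<h_c<\log2$. The critical acceptance probability is $e^{-NI(t_c)}$, which corresponds to $e^{h_cN+o(N)}$ assignments.

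To interpret the formula, suppose that the covariates are tampered with so that one secret assignment has imbalance $t$. Roughly, $D(t)$ is the evidence of tampering, per unit, that the covariates then contain. If $B$ were replaced by $\log2$, the supremum would be $I(t)-\log2$, which changes sign where the expected number of acceptable assignments falls below one. Because $B<\log2$, the critical value comes strictly before that point.

\subsection{Designs above the critical value}
\begin{theorem}\label{thm:safe}
Suppose that $N^{-1}\log H\to h\in(h_c,\log2]$, and let $t\in(t_c,\alpha]$ solve $I(t)=\log2-h$. Then, in probability,
\[
\left\|\Sigma_H-\frac t\alpha P-\frac{1-t}{1-\alpha}P^\perp\right\|\to0
\qquad\text{and}\qquad
N\varphi_H\to1+\frac{(\alpha-t)^2}{\alpha(1-\alpha)}.
\]
\end{theorem}
\begin{proof}
The proof is in the supplementary material.
\end{proof}

Every design has $\tr\Sigma_H=N$, so variance removed from the covariate directions must go somewhere else. The theorem says that it is spread evenly over all remaining directions. The proof replaces the set of assignments by a sphere with an explicit quartic weight, and shows that the replacement changes the covariance matrix by a vanishing amount.

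\begin{remark}
Any design with average imbalance $t$ has $\tr(\Sigma P^\perp)=N(1-t)$, and hence an eigenvalue of at least $N(1-t)/(n-K)$. Above the critical value, rerandomization therefore has asymptotically the smallest worst-case MSE, over outcomes of a given variance, among all designs with the same average imbalance.
\end{remark}

\subsection{Designs below the critical value}
\begin{theorem}\label{thm:frozen}
Suppose that $H\to\infty$ and $\limsup N^{-1}\log H<h_c$. Then $\varphi_H$ is bounded away from zero in probability:
\[
\lim_{\eta\downarrow0}\ \limsup_{N\to\infty}\ \PP(\varphi_H\leq\eta)=0 .
\]
\end{theorem}
\begin{proof}
The proof is in the supplementary material.
\end{proof}

The cause is not a shortage of assignments, since $H$ assignments picked at random have assignment correlation of order $1/N$. Rather, the best assignments resemble each other.

The intuition for the proof is as follows. Below the critical value, an assignment with a given imbalance is exponentially unlikely to rank among the best $H$. An exponentially rare event must be sensitive to small rotations of the covariates. But if the best assignments were uncorrelated, the effects of such rotations on them would average out, and the ranks would be stable.

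\section{Implications for the design of experiments}\label{sec:impl}
\subsection{Mean squared error}
Let $\sigma^2_{CR}$ be the MSE under complete randomization, and let $R_y^2$ be the coefficient of determination from regressing $y$ on the covariates and an intercept. Above the critical value, equation \eqref{eq:mse} and theorem \ref{thm:safe} give
\begin{equation}\label{eq:ratio}
\sup_y\left|\frac{\mse(\hat\tau)}{\sigma^2_{CR}}-\frac t\alpha R_y^2-\frac{1-t}{1-\alpha}(1-R_y^2)\right|\to0
\end{equation}
in probability. The supremum is over all nonconstant $y$, including those chosen after seeing the covariates and the design. For small $\alpha$, this is the familiar variance reduction of \citet{MR}, with $t/\alpha$ as their shrinkage factor.

Below the critical value, some $z'\in\W_H$ has an average $\rho(z,z')^2$ of at least $R(\W_H)$. With $Y(0)=Y(1)=z'$ we get
\[
\mse(\hat\tau)\geq4\varphi_H,\qquad\text{whereas}\qquad\sigma^2_{CR}=\frac4{N-1}.
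\]
Thus there are binary outcomes for which the MSE does not tend to zero.

\subsection{Choosing the acceptance probability}
To formalize the proposal of \citet{NS}, fix a tolerance $\bar\varphi_N$. Starting from complete randomization, lower $H$ until $\varphi_H>\bar\varphi_N$ for the first time. Call this value $\hat H$, with $\hat H=2$ if there is none.

\begin{theorem}\label{thm:stop}
If $\bar\varphi_N\to0$ and $N\bar\varphi_N\to\infty$, then $N^{-1}\log\hat H\to h_c$ in probability.
\end{theorem}
\begin{proof}
The proof is in the supplementary material.
\end{proof}

The tolerance therefore needs no fine tuning. Although the diagnostic was derived from an average over unknown outcomes, it detects the rate at which the worst-case guarantee \eqref{eq:ratio} fails.

A rough evaluation of \eqref{eq:D}, not used in any proof, gives $h_c\approx2\cdot10^{-4}$ for $\alpha=1/2$ and $h_c\approx0.1$ for $\alpha=0.9$, compared with $\log 2\approx0.69$. Even with half as many covariates as units, almost the entire exponential range of $p_A$ is safe. This is in line with the simulations of \citet{NS} for normal covariates.

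\section{Discussion}\label{sec:disc}
The choice between balance and randomness is usually described as a gradual trade-off. In our setting it has two parts. Down to the critical value, the only cost in MSE is the factor $(1-t)/(1-\alpha)$ on the unexplained variance, which no equally balanced design can avoid in the worst case. Beyond that value, the worst-case MSE changes order.

The results have limits. They use the rotational symmetry of normal covariates, and we do not prove that the same critical value holds for other distributions. They concern fixed $\alpha\in(0,1)$ and leave out the boundary case $h=h_c$. They describe second moments and not limiting distributions. Finally, they concern the exact design $\W_H$, and we do not give an efficient way to sample from it. A search algorithm that reaches the same imbalance may draw from a different distribution, whose assignment correlation has to be assessed separately.

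\clearpage
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\subsection*{Preliminaries}
Constants $c,C>0$ may depend on fixed parameters but not on $N$, and inequalities are for large $N$. Write $Q_z=z^TPz=Ns(z)$. We repeatedly use $|Q_z(P)-Q_z(P')|\leq N\|P-P'\|$.

Under condition \ref{cond}, $P$ is a uniformly random rank $K$ projection in $V$. Hence $s(z)$ has the $\mathrm{Beta}(K/2,(n-K)/2)$ distribution, whose density is $e^{-NI(s)+o(N)}$ uniformly on compact subsets of $(0,1)$. The function $I$ is convex. For $t<\alpha$ and $\beta_t=-I'(t)>0$, it follows that
\begin{equation}\label{eq:laplace}
\log\E e^{-\beta_tQ_z}=-N\{I(t)+\beta_tt\}+o(N).
\end{equation}

Fix $z$ and put $x=z/\sqrt N$. The \emph{planted law} $\PP_s$ is the law of $P$ given $s(z)=s$. It is the law of
\begin{equation}\label{eq:plant}
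P_0+\xi\xi^T,\qquad\xi=\sqrt s\,x+\sqrt{1-s}\,e .
\end{equation}
Here $P_0$ is a uniform rank $K-1$ projection in $V\cap x^\perp$, and $e$ is a uniform unit vector in the $(n-K)$-dimensional subspace of $V$ orthogonal to $x$ and to the range of $P_0$. Using the same $(P_0,e)$ couples $\PP_s$ and $\PP_{s'}$ so that $\|P-P'\|\leq C|s-s'|$, for $s,s'$ in a compact subset of $(0,1)$.

The law $\PP_s$ is the image of Haar measure on the rotations of $V$ that fix $x$. The logarithmic Sobolev inequality on the special orthogonal group \citep[Chapter 5]{Meckes} therefore gives, for Lipschitz $g$,
\begin{equation}\label{eq:lsi}
\Ent_s(g^2):=\E_s\,g^2\log\frac{g^2}{\E_sg^2}\leq\frac CN\,\E_s|\nabla g|^2 .
\end{equation}
Here $C$ is absolute, and $|\nabla g|$ is the local Lipschitz constant of $g$ in Frobenius norm on the set $\{P:s(z)=s\}$. In particular, an $L$-Lipschitz function deviates from its mean by $\varepsilon$ with probability at most $2e^{-c\varepsilon^2N/L^2}$. The same inequality, and hence the Poincar\'e inequality, holds for the unconditional law of $P$.

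We write $\MI$ for mutual information. For a scalar variable $v$, the function $\MI(v;\sqrt r\,v+G)$ is concave in $r$, and its derivative is half the minimum mean squared error of estimating $v$ \citep{GSV}.

\begin{lemma}\label{lem:D}
The function $D$ is nonnegative, continuous and nonincreasing on $(0,\alpha]$. Moreover, $0<t_c<\alpha$ and $0<h_c<\log2$.
\end{lemma}
\begin{proof}
Taking $b=0$ gives $D\geq0$. Locally in $t$, the supremum can be restricted to a fixed compact set, so $D$ is continuous. The expression in braces in \eqref{eq:D} equals $\Delta(r)-\Gamma(b)$, where
\[
r=\frac{(\alpha-t)b}{1+bt},\quad\Delta(r)=\tfrac12\log(1+r)-B(r),\quad\Gamma(b)=\tfrac12\log(1+\alpha b)-\tfrac\alpha2\log(1+b).
\]
The minimum mean squared error for a fair sign is $1-\E\tanh^2(r+\sqrt rG)$. It is at least $\max(0,1-r-r^2)$ and at most the linear error $1/(1+r)$. Thus $0\leq\Delta'(r)\leq r$. Since $r$ decreases in $t$, $D$ is nonincreasing. Also $r\leq t^{-1}(\alpha-t)\min(b,1)$ and $\Gamma(b)\geq c\min(b,1)^2$, so $D(t)=0$ for $t$ near $\alpha$.

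The first two terms in \eqref{eq:D} have maximum $I(t)$, attained at $b=(\alpha-t)/\{t(1-\alpha)\}$. Hence $D(t)>I(t)-\log2$. This gives $t_c>0$ and $I(t_c)<\log2$.
\end{proof}

\subsection*{Counting assignments under the planted law}
We use the following special case of \citet[Theorem 1]{BKMMZ}, stated in terms of mutual information. Let $v\in\mathbb R^n$ have independent coordinates from a fixed nondegenerate law with second moment one and finite third absolute moment. Put
\[
i(r)=\MI(v_1;\sqrt r\,v_1+G),\qquad\psi(r)=r/2-i(r).
\]
Let $\Phi$ be an independent $m\times n$ standard normal matrix with $m/n\to a>0$, and let $\pi:\mathbb R\to[0,1]$ be continuous. Given $(v,\Phi)$, let the labels $L_j$ be independent Bernoulli variables with means $\pi((\Phi v)_j/\sqrt n)$. Then
\begin{equation}\label{eq:glm}
\frac1n\MI(v;\Phi,L)\to aJ(1)-\sup_{q\in[0,1]}\inf_{r\geq0}\{\psi(r)-rq/2+aJ(q)\}.
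\end{equation}
Here $J(q)$ is the mutual information between $G$ and a Bernoulli variable with conditional mean $\pi(\sqrt q\,G+\sqrt{1-q}\,G')$, where $G'$ is an independent standard normal variable.

\begin{lemma}\label{lem:spike}
Let $v$ be as above, with all moments finite. Let $\gamma\in(0,1)$ and $\lambda=\gamma/(1-\gamma)$. Given $v$, let $X$ have $K$ independent centered normal columns with covariance $(\mathrm{Id}+\lambda vv^T/n)^{-1}$. Write $\KL(X)$ for the Kullback--Leibler divergence of the marginal law of $X$ from that of a standard normal matrix. Then
\[
\frac1n\KL(X)\to\sup_{b\geq0}\Big\{\frac\alpha2\log(1+b)-\frac{(1-\gamma)\alpha b}2-i(\gamma\alpha b)\Big\}.
\]
\end{lemma}
\begin{proof}
Apply \eqref{eq:glm} with $\pi(u)=\varepsilon e^{-\lambda u^2/2}$ and $a=\alpha\sqrt{1+\lambda}/\varepsilon$, where $\varepsilon\leq1/2$. Given $v$ and the labels, the rows of $\Phi$ with label one are independent and distributed as the columns of $X$. Realize these rows and the columns of $X$ as initial segments of one infinite sequence. The number $K'$ of such rows satisfies $\E(K'-K)^2=o(n^2)$.

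By the chain rule, $|\MI(v;\Phi,L)-\MI(v;X)|$ is bounded by the conditional information in three pieces: the labels, the $|K'-K|$ unmatched vectors, and the rows with label zero. The conditional information in a piece is at most the expected divergence of its conditional law, given $v$, from any reference law not involving $v$.

For the labels, take independent Bernoulli variables with mean $\varepsilon/\sqrt{1+\lambda}$ as the reference. Since $|v|^2/n\to1$, the bound is $o(n)$. For the other pieces, take the standard normal law. Each unmatched vector contributes at most $\frac12\log(1+\lambda|v|^2/n)$, for a total of $o(n)$. A row with label zero has density ratio between $1-\varepsilon$ and $1/(1-\varepsilon)$, so these rows contribute $O(m\varepsilon^2)=O(\varepsilon n)$. Hence
\[
\MI(v;X)=\MI(v;\Phi,L)+O(\varepsilon n)+o(n).
\]

In the scalar channel defining $J(q)$, the law of $G$ given label one is $N(0,1-\gamma q)$, and label zero contributes $O(\varepsilon^2)$. Thus, uniformly in $q$,
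\[
aJ(q)=\alpha\Psi(q)+O(\varepsilon),\qquad\Psi(q)=-\tfrac12\{\gamma q+\log(1-\gamma q)\}.
\]
The expected divergence of the law of $X$ given $v$ is $K\Psi(1)+o(n)$, so $\KL(X)=K\Psi(1)-\MI(v;X)+o(n)$. Letting $\varepsilon\to0$ gives
\[
\frac1n\KL(X)\to\sup_{q\in[0,1]}\{\alpha\Psi(q)-\psi^*(q)\},\qquad\psi^*(q)=\sup_{r\geq0}\{rq/2-\psi(r)\}.
\]
Now substitute $\Psi(q)=\frac12\sup_{b\geq0}\{\gamma bq-b+\log(1+b)\}$ and exchange the suprema. Since $\psi$ is convex with slopes in $[0,1/2]$, we have $\sup_{q\in[0,1]}\{rq/2-\psi^*(q)\}=\psi(r)$. Taking $r=\gamma\alpha b$ completes the proof.
\end{proof}

For $\beta>0$, define
\[
F_\beta(P)=\frac1N\log\frac{\sum_{z\in\W}e^{-\beta Q_z}}{\E\sum_{z\in\W}e^{-\beta Q_z}},
\]
where the expectation is unconditional. This function is bounded by $\beta$ in absolute value and is $\beta$-Lipschitz in operator norm.

\begin{lemma}\label{lem:free}
Let $s\in(0,\alpha)$. Then $\limsup\E_sF_\beta\leq D(s)$ for every $\beta>0$, and $\E_sF_{\beta_s}\to D(s)$.
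\end{lemma}
\begin{proof}
We first pass from $\W$ to the cube $\{-1,1\}^n$. Identify $V$ with $\mathbb R^n$ by the reflection exchanging $\mathbf1/\sqrt N$ and the last coordinate vector. Each $z\in\W$ then lies within bounded distance of $(z_1,\dots,z_n)$, and these are exactly the cube points with coordinate sum $\pm1$. Define $F'_\beta$ as $F_\beta$, with the cube in place of $\W$ and $n$ in place of $N$.

Draw a uniform cube point $u$, then $P$ conditionally on $u^TPu=ns$, and then a cube point $u'$ with probability proportional to $e^{-\beta u'^TPu'}$. The joint law is invariant under sign changes of coordinates, so $u'$ is also uniform. With probability tending to one, $u$ is therefore within distance $N^{1/3}$ of $\W$, and so are points carrying at least half of $\sum_{u'}e^{-\beta u'^TPu'}$. Each $z\in\W$ has between one and $e^{o(N)}$ cube points within this distance, and their quadratic forms differ from $Q_z$ by $o(N)$. Hence $F'_\beta-F_\beta\to0$ in probability. A rotation within $o(1)$ of the identity carries the law planted at $u$ to the law planted at its nearest point of $\W$. It thus suffices to prove the lemma for the cube.

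Let $u$ be uniform on the cube and $g$ an independent standard normal vector. Put $\kappa=1-s/\alpha$ and $v=\sqrt\kappa\,u+\sqrt{1-\kappa}\,g$. Draw $X$ as in lemma \ref{lem:spike}, and let $P_X$ project onto its columns. Let $X^\circ$ be $X$ with its component along $v$ removed. With probability tending to one, $\|X-X^\circ\|\leq C\sqrt{(1-\gamma)n}$ and the smallest singular value of $X^\circ$ is at least $c\sqrt n$, since $\alpha<1$. Then $\|P_X-P_{X^\circ}\|\leq C\sqrt{1-\gamma}$.

The projection $P_{X^\circ}$ is uniform in $v^\perp$. Given $u$, its law is invariant under rotations fixing $u$, so it is a mixture of planted laws, and $u^TP_{X^\circ}u/n\to\alpha(1-\kappa)=s$ in probability. Up to errors $O(\sqrt{1-\gamma})+o(1)$, we conclude that
\begin{equation}\label{eq:approx}
\E F'_\beta(P_X)=\E_sF'_\beta,\qquad\E\,u^TP_Xu/n=s.
\end{equation}

For this law of $v$, the chain rule gives
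\[
i(\alpha b)=\tfrac12\log(1+bs)+B\Big(\frac{(\alpha-s)b}{1+bs}\Big).
\]
Let $n\to\infty$ and then $\gamma\to1$. The supremum in lemma \ref{lem:spike} stays in a compact set, so $\KL(X)/n\to D(s)$. The divergence $\KL(X\mid u)$ of the conditional law does not depend on $u$, by sign symmetry. For $u=\mathbf1$, lemma \ref{lem:spike} applies with coordinates $N(\sqrt\kappa,1-\kappa)$, for which $i(\alpha b)=\frac12\log(1+bs)$. Hence $\KL(X\mid u)/n\to I(s)$, and
\[
\MI(u;X)/n=\{\KL(X\mid u)-\KL(X)\}/n\to I(s)-D(s).
\]

When $X$ is standard normal, $e^{nF'_\beta(P_X)}$ has mean one. The variational formula for divergence gives $n\,\E F'_\beta(P_X)\leq\KL(X)$, which with \eqref{eq:approx} proves the upper bound. Conversely, $\MI(u;X)\geq\E\log\{2^nq(u\mid X)\}$ for every probability kernel $q$. Take $q(u\mid X)\propto e^{-\beta_su^TP_Xu}$. By \eqref{eq:laplace} and \eqref{eq:approx}, $\MI(u;X)/n\geq I(s)-\E_sF'_{\beta_s}$ up to the same errors. This proves the lower bound.
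\end{proof}

\subsection*{Proof of theorem \ref{thm:safe}}
We first consider deterministic thresholds $t_N\to t\in(t_c,\alpha]$. Call $z$ \emph{accepted} if $s(z)\leq t_N$, and let $p$ be the probability of this event.

\begin{lemma}\label{lem:crowd}
For every $\delta>0$ there is $c>0$ with the following property. Call an accepted $z$ \emph{crowded} if more than $e^{-cN}pN_A$ accepted $z'$ have $|\rho(z,z')|\geq\delta$. Then $\PP(z\text{ is crowded}\mid z\text{ is accepted})\leq e^{-cN}$.
\end{lemma}
\begin{proof}
If $t=\alpha$, then $p=e^{-o(N)}$, while an exponentially small fraction of all $z'$ have $|\rho|\geq\delta$. So no $z$ is crowded when $c$ is small.

Let $t<\alpha$, $\beta=\beta_t$ and $s\in(t_c,t)$. In \eqref{eq:plant}, draw a uniform orthonormal pair $e_1,e_2$ from the subspace in which $e$ lies. For $z'\in\W$, put $\rho=\rho(z,z')$, $\sigma_j=e_j^Tz'/\sqrt N$ and
\[
\Lambda_{z'}(\sigma_1,\sigma_2)=-\beta z'^TP_0z'-\beta N(\sqrt s\,\rho+\sqrt{1-s}\,\sigma_1)^2+c_0N\sigma_2^2,\qquad c_0=\frac{1-\alpha}4 .
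\]
The first two terms are $-\beta Q_{z'}$ under $\PP_s$. The moments of $(n-K-1)\sigma_2^2$ given $(P_0,e_1)$ are at most those of $G^2$, so $\E(e^{c_0N\sigma_2^2}\mid P_0,e_1)\leq2$. Write $\bar Z=N_A\E e^{-\beta Q_z}$. Jensen's inequality, lemma \ref{lem:free} and $D(s)=0$ give
\begin{equation}\label{eq:jensen}
\E\log\sum_{z'}e^{\Lambda_{z'}(\sigma_1,\sigma_2)}\leq\log\bar Z+o(N).
\end{equation}

Define $\theta\in(0,\pi/2)$ by $\cos^2\theta=s(1-t)/\{t(1-s)\}$. Put $e=e_1\cos\theta+e_2\sin\theta$, $\bar e=e_2\cos\theta-e_1\sin\theta$ and $\sigma=e^Tz'/\sqrt N$. Replacing $(\sigma_1,\sigma_2)$ by $(\sigma\cos\theta,\sigma\sin\theta)$ changes $\Lambda_{z'}$ by at most $C\sqrt N|\bar e^Tz'|$, whose mean given $(P_0,e)$ is $O(\sqrt N)$. Apply Jensen's inequality with weights proportional to $e^{\Lambda_{z'}(\sigma\cos\theta,\sigma\sin\theta)}$, which depend only on $(P_0,e)$. It shows that \eqref{eq:jensen} remains true after the replacement.

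Let $a=\sqrt t\,\rho+\sqrt{1-t}\,\sigma$, and build $P\sim\PP_t$ from $(P_0,e)$. The choice of $\theta$ gives $\sqrt s\,\rho+\sqrt{1-s}\,\sigma\cos\theta=\sqrt{s/t}\,a$. Therefore
\[
\Lambda_{z'}(\sigma\cos\theta,\sigma\sin\theta)=-\beta Q_{z'}+N\{\beta(1-s/t)a^2+c_0\sigma^2\sin^2\theta\}\geq-\beta Q_{z'}+c_1N\rho^2
\]
for some $c_1>0$, because $t\rho^2\leq2a^2+2\sigma^2$. Thus the $\beta$-Lipschitz function
\[
\tilde F(P)=\frac1N\log\Big(\bar Z^{-1}\sum_{z'}e^{-\beta Q_{z'}+c_1N\rho^2}\Big)
\]
has $\E_t\tilde F\leq o(1)$. By coupling and concentration, $\PP_{t'}(\tilde F>c_1\delta^2/2)\leq e^{-cN}$ for all $t'$ in a small neighborhood of $t$. Given acceptance, $s(z)$ is outside this neighborhood with exponentially small probability. When $\tilde F\leq c_1\delta^2/2$, the number of accepted $z'$ with $|\rho|\geq\delta$ is at most
\[
\bar Z\,e^{\beta Nt_N-c_1\delta^2N/2}=pN_A\,e^{-c_1\delta^2N/2+o(N)},
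\]
by \eqref{eq:laplace}.
\end{proof}

Let $\mu$ be the uniform law on the unit sphere of $V$, and let $\nu$ be the uniform law on $\W/\sqrt N$. Define
\[
T(x)=\frac Np\,1[x^TPx\leq t_N]\,xx^T,\qquad S=\int T\,d\nu,\qquad S_0=\int T\,d\mu .
\]
The \emph{spherical design} is $\mu$ conditioned on $x^TPx\leq t_N$. A draw from it is $\sqrt s\,\omega_1+\sqrt{1-s}\,\omega_2$, where $s$ has the truncated beta law, $\omega_1,\omega_2$ are uniform unit vectors in the ranges of $P,P^\perp$, and all three are independent. Its mean imbalance $\bar s$ tends to $t$, and
\begin{equation}\label{eq:S0}
S_0=\frac{N\bar s}KP+\frac{N(1-\bar s)}{n-K}P^\perp .
\end{equation}

\begin{lemma}\label{lem:sphere}
There are a matrix $S_4$ and a decomposition $S=S'+S''$ with $S''\succeq0$ such that
\[
\E\tr S''\leq Ne^{-cN},\qquad\E\|S'-S_4\|_F^2\to0,\qquad\|S_4-S_0\|\leq\varepsilon_N(P).
\]
Here $\varepsilon_N(P)\to0$ in probability, and it does not depend on $t_N$.
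\end{lemma}
\begin{proof}
\emph{Step 1: a quartic weight.} Let $d_j$ be the dimension of the spherical harmonics of degree $j$ on $V$, and let $C_j$ be the corresponding Gegenbauer polynomial with $C_j(1)=1$. Put
\[
w_j(x)=d_j\int C_j(x^Tx')\,d\nu(x'),\qquad w=\sum_{j=0}^4w_j,\qquad S_4=\int Tw\,d\mu .
\]
We measure inner products on the scale $u=\sqrt N\,x^Tx'$. Let $f$ be the density of $u$ under $\mu\otimes\mu$, and let $\pi$ be its probability mass function under $\nu\otimes\nu$. Put
\[
k(u)=\sum_{j=0}^4d_jb_jC_j(u/\sqrt N),\qquad b_j=\sum_u\pi(u)C_j(u/\sqrt N).
\]
By orthogonality, $kf$ and $\pi$ have the same moments up to order four.

By rotational invariance, $\E\tr\{T(x)T(x')\}$ is a continuous function $\mathcal K(u)$ of $u$ alone. Bayes' rule gives
\[
\mathcal K(u)f(u)=Nu^2g(u),
\]
where $g$ is the density of $u$ for two independent draws from the spherical design. By the Funk--Hecke formula, the kernel $\mathcal K$ acts on harmonics of degree $j$ as multiplication by $\int\mathcal K(u)C_j(u/\sqrt N)f(u)\,du$. Since $\int w_j\,d\nu=\int w_j^2\,d\mu=d_jb_j$, we obtain
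\begin{equation}\label{eq:fh}
\E\tr(SS_4)=\E\|S_4\|_F^2=N\int u^2g(u)k(u)\,du .
\end{equation}

\emph{Step 2: replacing a sum by an integral.} For two draws from the spherical design,
\[
u=\sqrt{ss'}\,\sqrt N\omega_1^T\omega_1'+\sqrt{(1-s)(1-s')}\,\sqrt N\omega_2^T\omega_2'.
\]
The first term is uniformly sub-Gaussian. The variable $\sqrt N\omega_2^T\omega_2'$ has density proportional to $(1-u^2/N)_+^{(n-K-3)/2}$, and its coefficient is at least $1-t_N$. Hence $g$ and its first three derivatives are bounded by $Ce^{-cu^2}$. The same is true of $f$.

The law $\pi$ lives on a lattice of spacing $4/\sqrt N$. It gives mass $\binom{N/2}{j}^2/N_A$ to $u=\sqrt N(1-4j/N)$, whereas $f(u)\propto(1-u^2/N)_+^{(n-3)/2}$. For $|u|<\delta\sqrt N$ and $\delta\leq1/2$, Stirling's formula gives
\[
\frac{\pi(u)}{f(u)}=\frac4{\sqrt N}\exp\Big\{\frac{r(u)}N+O\Big(\frac{1+u^6}{N^2}\Big)\Big\}
=\frac4{\sqrt N}\Big\{1+\frac{r(u)}N+O\Big(\frac{1+u^8}{N^2}e^{C\delta^2u^2}\Big)\Big\},
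\]
where $r$ is a fixed polynomial of degree four.

Let $m(u)$ be $u^2g(u)$ or one of $u^jf(u)$, $0\leq j\leq4$. Fix $\delta$ so small that $e^{C\delta^2u^2}$ is dominated by the Gaussian decay of these functions. By the Euler--Maclaurin formula, a Riemann sum over a whole lattice of spacing $\ell$ has error at most $C\ell^3$ times the integral of the absolute third derivative. The lattice points with $|u|\geq\delta\sqrt N$ contribute exponentially little. Therefore
\begin{equation}\label{eq:quad}
\sum_{|u|<\delta\sqrt N}\pi(u)\frac{m(u)}{f(u)}=\int m(u)\Big(1+\frac{r(u)}N\Big)du+O(N^{-3/2}).
\end{equation}
Take $m=u^jf$ and use the exponentially small tails of $\pi$. The polynomial $k-1-r/N$, of degree at most four, then has moments $O(N^{-3/2})$ against $f$ up to order four. The moment matrix of $f$ converges to that of the standard normal law, which is invertible. Hence
\begin{equation}\label{eq:coef}
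\text{the coefficients of }k-1-r/N\text{ are }O(N^{-3/2}).
\end{equation}
Taking $m=u^2g$ in \eqref{eq:quad} now gives
\begin{equation}\label{eq:match}
\sum_{|u|<\delta\sqrt N}\pi(u)\mathcal K(u)=N\int u^2g(u)k(u)\,du+O(N^{-1/2}).
\end{equation}

\emph{Step 3: the Frobenius bound.} Apply lemma \ref{lem:crowd} with this $\delta$. Let $S''$ be the contribution to $S$ from crowded assignments, so that $\E\tr S''\leq Ne^{-cN}$. The quantity $\|S'\|_F^2$ is a sum of nonnegative terms over pairs of accepted, uncrowded assignments. Pairs with $|\rho|\geq\delta$ contribute at most $N^2e^{-cN}$ in expectation. The other pairs contribute at most the left side of \eqref{eq:match}. Moreover, $\|S_4\|\leq N\sup|w|\leq CN^5$, so $\E\tr(S'S_4)=\E\tr(SS_4)+o(1)$. Expanding the square and using \eqref{eq:fh} gives $\E\|S'-S_4\|_F^2\to0$.

\emph{Step 4: the operator norm bound.} We have $w_0=1$. The mirror symmetry gives $w_1=w_3=0$, and $w_2=0$ because $\nu$ and $\mu$ have the same second moments. Let $e_1,\dots,e_N$ be the normalized projections of the coordinate vectors onto $V$, and put $M(x)=\sum_i(e_i^Tx)^4$. The permutation-invariant quartic forms on $V$ are spanned by $M(x)$ and $|x|^4$. On the sphere, therefore,
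\[
w=1+c_N(M-\bar M),\qquad\bar M=\int M\,d\mu=\frac{3N}{n(n+2)}.
\]
On the support of $\nu$, $M-\bar M=N/n^2-\bar M\sim-2/N$. By \eqref{eq:coef}, $\int w\,d\nu=k(\sqrt N)=O(N)$. Hence $c_N=O(N^2)$.

Fix a unit vector $v\in V$, and let $v_1=Pv$ and $v_2=P^\perp v$. For a unit vector $e\in V$, let $\Theta(e)$ be $N^3$ times the mean of $(e^Tx)^4(v^Tx)^2$ under the spherical design. Write $\E_e$ for averaging over $e\sim\mu$. Since $\bar M=N\E_e(e^Tx)^4$,
\[
v^T(S_4-S_0)v=\frac{c_N}{N^2}\Big\{\sum_i\Theta(e_i)-N\E_e\Theta(e)\Big\}.
\]
Moments of order $2j$ of a uniform unit vector in dimension $d$ are Gaussian moments divided by $d(d+2)\cdots(d+2j-2)$. Expanding in $\omega_1,\omega_2$ and using Wick's formula gives
\[
\Theta(e)=\sum_{a=1}^2A_a(\ell)|v_a|^2+\sum_{a,b=1}^2A_{ab}(\ell)(e^Tv_a)(e^Tv_b),\qquad\ell=e^TPe .
\]
The polynomials $A_a$ have degree at most two, the $A_{ab}$ have degree at most one, and all coefficients are bounded uniformly in $N$ and $t_N$.

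Put $\ell_i=e_i^TPe_i$, and note that $\sum_ie_ie_i^T=N\E_eee^T$. The constant and linear parts of $A_a$ therefore cancel in $\sum_i\Theta(e_i)-N\E_e\Theta(e)$. The second sum also cancels if $A_{ab}(\ell)$ is replaced by $A_{ab}(K/n)$. We bound the error of this replacement by the Cauchy--Schwarz inequality, using $\E_e(\ell-K/n)^2=O(1/N)$ and $\E_e(e^Tv_a)^4=O(N^{-2})$. Uniformly in $v$, we obtain
\[
\|S_4-S_0\|\leq C\Big\{\Big|\sum_i\ell_i^2-\E\sum_i\ell_i^2\Big|+\max_i\Big|\ell_i-\frac Kn\Big|+N^{-1/2}\Big\}=:\varepsilon_N(P).
\]
The maximum tends to zero in probability by concentration and a union bound. The sum $\sum_i\ell_i^2$ differs by a constant from $\sum_i(\ell_i-K/n)^2$. The squared gradient of the latter is at most $C\sum_i(\ell_i-K/n)^2$, which has bounded mean. By the Poincar\'e inequality, its variance is $O(1/N)$.
\end{proof}

To finish the proof of the theorem, let $\Sigma_\infty=\frac t\alpha P+\frac{1-t}{1-\alpha}P^\perp$. Lemma \ref{lem:sphere} and \eqref{eq:S0} give $\|S-\Sigma_\infty\|\to0$ in probability. In particular, the number of accepted assignments, which is $pN_A\tr(S)/N$, equals $pN_A(1+o_P(1))$.

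We may pass to a subsequence along which $p_A$ converges. Suppose that the limit is less than one. For small $\varepsilon>0$, choose thresholds with $p_\pm=(1\pm\varepsilon)p_A$. Both thresholds tend to $t$. With probability tending to one, $\W_H$ contains the smaller accepted set and is contained in the larger. Then
\[
(1-\varepsilon)S_-\preceq\Sigma_H\preceq(1+\varepsilon)S_+ .
\]
If $p_A\to1$, keep the lower bound and use $\Sigma_H\preceq p_A^{-1}(N/n)(P+P^\perp)$. Letting $\varepsilon\to0$ proves the first claim. The second follows from \eqref{eq:phi}, since
\[
\frac{\|\Sigma_\infty\|_F^2}N\to\frac{t^2}\alpha+\frac{(1-t)^2}{1-\alpha}=1+\frac{(\alpha-t)^2}{\alpha(1-\alpha)}.\tag*{$\square$}
\]

\subsection*{Proof of theorem \ref{thm:frozen}}
Let $Q_{(1)}\leq Q_{(2)}\leq\cdots$ be the ordered values of $Q_z$. Choose constants $0<2s_0<t_1<t_c<\alpha<t_2<1$ such that
\[
I(2s_0)>\log2,\qquad\log2-I(t_1)>\limsup N^{-1}\log H,\qquad I(t_2)<I(t_1).
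\]
The average of $s(z)$ over $\W$ is $K/n$. Markov's inequality shows that a fixed positive fraction of the assignments have $s(z)\leq t_2$, so $Q_{(H)}\leq t_2N$ for every $P$.

Apply lemma \ref{lem:free} on a fine grid in $[s_0,t_1]$, and use the coupling of planted laws between grid points. This gives a finite set $\mathcal B$ such that, for every $s\in[s_0,t_1]$, some $\beta\in\mathcal B$ has $\E_sF_\beta\geq D(t_1)/2>0$. Let $\mathcal T$ be the set of $P$ for which
\[
Q_{(1)}\geq2s_0N\qquad\text{and}\qquad F_\beta(P)\leq N^{-1/2}\text{ for all }\beta\in\mathcal B .
\]
A union bound and Markov's inequality give $\PP(\mathcal T)\to1$. Distances between projections are measured in Frobenius norm.

\begin{lemma}\label{lem:rare}
There is $c_*>0$ such that, for every fixed $L$, all large $N$ and all $s\in(0,1)$,
\[
\PP_s\big(\operatorname{dist}(P,\mathcal T)\leq L/N\ \text{ and }\ Q_{(H)}>Q_z+1\big)\leq e^{-c_*N}.
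\]
\end{lemma}
\begin{proof}
For $s<s_0$ or $s>t_2$, the event is empty. For $s\in[s_0,t_1]$, it forces $F_\beta=o(1)$ or less for all $\beta\in\mathcal B$, and concentration gives the bound.

Let $s\in[t_1,t_2]$ and $\mathcal I=[s,s+c/N]$. Take $c\leq1/2$ so small that coupling $\PP_s$ with $\PP_{s'}$, $s'\in\mathcal I$, moves every quadratic form by at most $1/2$. Let $\mathcal U$ be the event $Q_{(H)}>Ns+1/2$. Then $\PP_s(Q_{(H)}>Ns+1)\leq\PP(\mathcal U\mid s(z)\in\mathcal I)$. On $\mathcal U$, at most $H$ assignments have imbalance in $\mathcal I$. By permutation symmetry,
\[
\PP(\mathcal U\mid s(z)\in\mathcal I)\leq\frac H{N_A\,\PP(s(z)\in\mathcal I)}\leq H\,2^{-N}e^{NI(t_1)+o(N)},
\]
which is exponentially small by the choice of $t_1$.
\end{proof}

The next lemma says that uncorrelated assignments have widely spread imbalances.

\begin{lemma}\label{lem:gap}
For every $L\geq1$ there are $\theta\in(0,1/8]$ and $C_L$ such that, for every $\eta>0$ and every sequence of even $m\leq H$ with $m\to\infty$,
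\[
\PP\big(P\in\mathcal T,\ R(\W_m)\leq\eta,\ Q_{(m)}-Q_{(\lfloor\theta m\rfloor)}<L\big)\leq38/L+C_L\eta+o(1).
\]
\end{lemma}
\begin{proof}
Let $A$ be an independent antisymmetric matrix on $V$ whose entries above the diagonal, in an orthonormal basis, are independent standard normal. Put $P'=e^{A/N}Pe^{-A/N}$. The map $(P,A)\mapsto(P',-A)$ preserves the joint law, so $(P,P')$ is exchangeable. Primes on $Q$ refer to $P'$.

The event $\|A\|\leq3\sqrt N$ has probability tending to one. On this event, Taylor's formula gives, for all $z$,
\[
|Q'_z-Q_z-\zeta_z|\leq2\|A\|^2/N\leq18,\qquad\zeta_z=2z^TAPz/N .
\]
Given $P$, the $\zeta_z$ are jointly normal with mean zero and covariances $4(\rho\rho_P-\rho_P^2)$, where $\rho_P=z^TPz'/N$. For $P\in\mathcal T$ and $z\in\W_m$, the variance $4s(z)(1-s(z))$ lies in $[c,1]$. Over pairs in $\W_m$, the average of $\rho_P^2$ is $\|P\Sigma_mP\|_F^2/N^2\leq R(\W_m)$. The average absolute covariance is therefore at most $8R(\W_m)$.

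Choose $\theta$ so that each of these variables is below $-2L-18$ with probability at least $4\theta$. The covariance of two such indicators is at most the absolute correlation of the underlying normal variables, as their Hermite expansions show. Put $j=\lfloor\theta m\rfloor$. On the event $\{P\in\mathcal T,R(\W_m)\leq\eta\}$, Chebyshev's inequality gives
\[
Q'_{(2j)}\leq Q_{(m)}-2L
\]
except with probability $C_L\eta+o(1)$.

For any $P$, we have $\E(|\zeta_z|+18\mid P)\leq19$. By Markov's inequality, the probability that more than half of the best $2j$ assignments rise by more than $L$ is at most $38/L+o(1)$. Outside that event, $Q'_{(j)}\leq Q_{(2j)}+L$. By exchangeability,
\[
Q_{(j)}\leq Q'_{(2j)}+L
\]
except with probability $38/L+o(1)$. The two displays together prove the lemma.
\end{proof}

Fix $L_1,L_2\geq2$, and let $\theta_1,\theta_2$ be the corresponding constants in lemma \ref{lem:gap}. Let $H_1$ be the largest even integer with $2H_1\leq\theta_1H$, and let $H_2=\lfloor\theta_2H_1\rfloor$. If $R(\W_H)\leq\eta$, then every $\mathcal A\subseteq\W_H$ with $H_1$ elements satisfies
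\begin{equation}\label{eq:subset}
R(\mathcal A)\leq(H/H_1)^2\eta\leq9\eta/\theta_1^2 .
\end{equation}
Let $\Omega$ be the set of $P\in\mathcal T$, with no ties other than mirrors, for which
\[
R(\W_H)\leq\eta,\qquad Q_{(H)}-Q_{(2H_1)}\geq L_1,\qquad Q_{(H_1)}-Q_{(H_2)}\geq L_2 .
\]
Applying lemma \ref{lem:gap} with $m=H$ and with $m=H_1$ gives
\begin{equation}\label{eq:omega}
\PP(R(\W_H)\leq\eta)\leq\PP(\Omega)+38/L_1+38/L_2+C_{L_1,L_2}\eta+o(1).
\end{equation}

It remains to bound $\PP(\Omega)$, and we may assume that $\Omega$ is nonempty. Define
\begin{gather*}
\chi(P)=\Big(1-\frac{3N}{L_1}\operatorname{dist}(P,\Omega)\Big)_+,\qquad
U(P)=\frac1{H_1}\sum_{j=H_1+1}^{2H_1}Q_{(j)},\\
g_z=\chi\cdot\min\{(U-Q_z-1)_+,1\}.
\end{gather*}
If $\chi(P)>0$, some $P^\circ\in\Omega$ has all its quadratic forms within $L_1/3$ of those of $P$. The best $2H_1$ assignments for $P$ then belong to $\W_H(P^\circ)$. Outside a null set, $U$ agrees locally with the linear function $H_1^{-1}\sum_{z\in\mathcal A}z^TPz$, where $\mathcal A$ consists of the assignments ranked $H_1+1$ to $2H_1$. By \eqref{eq:subset},
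\[
|\nabla U|\leq N\sqrt{R(\mathcal A)}\leq3N\sqrt\eta/\theta_1\qquad\text{where }\chi>0 .
\]
On $\{P:s(z)=s\}$ the value $Q_z$ is constant. For almost every $s$, we therefore have, $\PP_s$-almost surely,
\[
|\nabla g_z|\leq3N\big(1/L_1+\sqrt\eta/\theta_1\big)\,1[Q_z<U].
\]

Since $U\leq Q_{(H)}$, lemma \ref{lem:rare} gives $\PP_s(g_z>0)\leq e^{-c_*N}$. By Jensen's inequality,
\[
\Ent_s(g_z^2)\geq\E_sg_z^2\cdot\log\frac1{\PP_s(g_z>0)}\geq c_*N\,\E_sg_z^2 .
\]
Insert these two bounds in \eqref{eq:lsi}, integrate over $s$, and sum over $z$:
\[
\E\sum_zg_z^2\leq C\Big(\frac1{L_1^2}+\frac\eta{\theta_1^2}\Big)\E\sum_z1[Q_z<U].
\]
The constant $C$ does not depend on $L_1$, $L_2$ or $\eta$. The sum on the right is at most $2H_1$. On $\Omega$ we have $\chi=1$ and $U\geq Q_{(H_1)}\geq Q_{(H_2)}+2$, so the sum on the left is at least $H_2$. Hence
\[
\PP(\Omega)\leq\frac C{\theta_2}\Big(\frac1{L_1^2}+\frac\eta{\theta_1^2}\Big).
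\]
Substitute this in \eqref{eq:omega}, and let $N\to\infty$, $\eta\to0$, $L_1\to\infty$ and $L_2\to\infty$, in that order. This proves the theorem with $R(\W_H)$ in place of $\varphi_H$. By \eqref{eq:phi}, the two differ by at most $2/H\to0$.\hfill$\square$

\subsection*{Proof of theorem \ref{thm:stop}}
Fix a small $\varepsilon>0$. Apply theorem \ref{thm:frozen} to the smallest even $H\geq e^{(h_c-\varepsilon)N}$. Since $\bar\varphi_N\to0$, we get $\PP(\hat H\geq e^{(h_c-\varepsilon)N})\to1$.

For the other direction, consider the $O(N)$ thresholds with $p=2^{-j}$, $j\geq1$, and $pN_A\geq e^{(h_c+\varepsilon)N}$. Any sequence of these thresholds has all its limit points in $(t_c,\alpha]$. By a subsequence argument, lemma \ref{lem:sphere} and Markov's inequality give
\[
\PP\big(\|S-S_4\|_F>\sqrt N/4\big)=o(1/N)
\]
uniformly over them. The bound $\varepsilon_N(P)$ is common to all thresholds, $\tr S_0=N$, and $\|S_0\|\leq C$. By a union bound, with probability tending to one, all these thresholds have $\|S\|_F\leq C\sqrt N$ and $\tr S\geq N/2$. The latter means that at least $pN_A/2$ assignments are accepted.

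Work on this event, and let $e^{(h_c+\varepsilon)N}\leq H\leq N_A/4$. Choose the threshold with $2H\leq pN_A<4H$. Its accepted set contains $\W_H$, so $\Sigma_H\preceq4S$. If instead $H>N_A/4$, then $\Sigma_H\preceq4(N/n)(P+P^\perp)$. In both cases, \eqref{eq:phi} gives $\varphi_H\leq R(\W_H)\leq C/N<\bar\varphi_N$. Hence $\PP(\hat H<e^{(h_c+\varepsilon)N})\to1$.\hfill$\square$

\end{document}
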